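# Aharonov–Bohm Operators with a Point Interaction: a Short Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski and Šťovíček classified the self-adjoint Hamiltonians of a particle near an infinitely thin solenoid and solved their spectral and scattering problems. A short, self-contained proof of their theorem is given, covering all boundary conditions at once. Conservation of the radial current produces a unitary reflection matrix, from which the resolvent, the eigenfunction expansion and the wave operators are read off. Krein's formula, integrals of products of Bessel functions and trace-class scattering theory are not needed, and nothing is assumed about the pure Aharonov–Bohm operator.

## 1. Introduction

This paper gives an elementary analysis of all self-adjoint realizations in $L^2(\mathbb R^2)$ of

$$
\mathcal L=-\partial_r^2-r^{-1}\partial_r+r^{-2}(-i\partial_\theta+\alpha)^2 .
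$$

The expression describes motion transverse to a thin solenoid [1]. The flux parameter is not an integer, and conjugation by a power of $e^{i\theta}$ reduces it to $0<\alpha<1$.

The theorem of Dąbrowski and Šťovíček [2] has four parts, each stated precisely below where its derivation ends:

- **(A)** the realizations are given by a four-parameter family of boundary conditions at the origin;
- **(B)** each has at most two negative eigenvalues, whose number and eigenfunctions are determined explicitly;
- **(C)** the remaining spectrum is absolutely continuous, with an explicit complete system of generalized eigenfunctions;
- **(D)** this system is orthonormal, the wave operators exist and are complete, and the scattering matrix has a closed form.

The existing proofs treat a general realization as a perturbation of the pure Aharonov–Bohm (A–B) operator, which was analysed by Ruijsenaars [3]. In [2] this involves von Neumann's theory, Krein's formula, and tabulated or distributional integrals of products of Bessel functions. Adami and Teta [4], working independently, combine Krein's formula with [3] and the Kato–Birman theorem. Pankrashkin and Richard [5] shorten the algebra by means of boundary triples. They take the eigenvalue count from the general theory of Weyl functions [6], completeness from [3] and the Kato–Birman theorem, and explicit formulae from stationary scattering theory. A recent survey is [7].

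Our method starts instead from the matrix $Z(k)$ which converts incoming waves into outgoing ones. A Wronskian shows that $Z$ is unitary. Unitarity makes the jump of the Green function factorize, which gives completeness. One integration by parts then gives the wave operators, and orthonormality follows because they are isometric. Beyond elementary analysis we use only the spectral theorem with the Stieltjes inversion formula, Plancherel's theorem in the plane, and the textbook properties (7)–(9) of Bessel functions.

Two known cases guided the argument. For Laplacians on metric graphs, Kostrykin and Schrader [8] describe boundary conditions by isotropic subspaces and express the Green function through the vertex scattering matrix. Our formula (16) is their star-graph formula with Hankel functions in place of exponentials. For a single radial channel, Dereziński and Richard [9], continuing [10], obtain the spectral and scattering theory from boundary values of the resolvent in weighted spaces. Their operators need not be self-adjoint, but they do not couple channels.

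## 2. The symmetric operator and its boundary form

Let $\tilde H$ be the closure of $\mathcal L$ on $C_c^\infty(\mathbb R^2\setminus\{0\})$. Its adjoint $\tilde H^*$ acts as $\mathcal L$ on all $\psi\in L^2$ for which $\mathcal L\psi$, computed as a distribution off the origin, is in $L^2$. Scalar products are antilinear in the first argument.

The expansion $\psi=(2\pi r)^{-1/2}\sum_m f_m(r)e^{im\theta}$ identifies $L^2(\mathbb R^2)$ with $\bigoplus_m L^2(\mathbb R_+,dr)$. A distribution is determined by its angular Fourier coefficients. Hence $\tilde H^*$ is the orthogonal sum of the operators

$$
\tau=-\partial_r^2+(\nu^2-\tfrac14)r^{-2},\qquad \nu=|m+\alpha|,
$$

each on its maximal domain $\{f\in L^2:\tau f\in L^2\}$.

Let $f,g$ lie in one of these domains, and write $[f,g]=f^*g'-(f')^*g$. Since $f,f''\in L^2(1,\infty)$, both $f$ and $f'$ vanish at infinity, and likewise for $g$. Integration by parts gives

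$$
\langle f,\tau g\rangle-\langle\tau f,g\rangle=[f,g](0+).
$$

To evaluate the limit we vary the constants in the solutions of $\tau f=0$ (cf. [10]). Define functions $a=a_f$ and $b=b_f$ by

$$
f=a\,r^{1/2-\nu}+b\,r^{1/2+\nu},\qquad f'=a\,(r^{1/2-\nu})'+b\,(r^{1/2+\nu})'.
$$

The two powers have Wronskian $2\nu$, so

$$
2\nu a'=r^{1/2+\nu}\tau f,\qquad 2\nu b'=-r^{1/2-\nu}\tau f,\qquad [f,g]=2\nu(\bar a_fb_g-\bar b_fa_g). \tag{1}
$$

By the Schwarz inequality, $a=a(0)+O(r^{1+\nu})$ as $r\to0$.

If $\nu>1$, the same inequality gives $b=O(r^{1-\nu})$. Then $f=a(0)r^{1/2-\nu}+O(r^{3/2})$, and square integrability forces $a(0)=0$. Thus $[f,g]=O(r^2)$, and these sectors contribute no boundary term.

If $\nu<1$, that is, for $m=-1,0$, we get $b=b(0)+O(r^{1-\nu})$. With $D=\operatorname{diag}(1-\alpha,\alpha)$ it follows that

$$
\begin{pmatrix}f_{-1}\\ f_0\end{pmatrix}=r^{1/2-D}\,\Phi_1(\psi)+r^{1/2+D}\,\Phi_2(\psi)+O(r^{3/2}), \tag{2}
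$$

where $\Phi_1,\Phi_2\in\mathbb C^2$ collect the values $a(0)$ and $b(0)$. They are determined by (2), and up to a common constant factor they are the functionals of [2]. The map $\Phi=(\Phi_1,\Phi_2):\mathcal D(\tilde H^*)\to\mathbb C^4$ is onto, as one sees by cutting off the powers $r^{1/2\pm\nu}$. Summing over $m$ we obtain

$$
\langle\psi,\tilde H^*\varphi\rangle-\langle\tilde H^*\psi,\varphi\rangle=\omega(\Phi\psi,\Phi\varphi),\qquad \omega(x,y):=2x_1^*Dy_2-2x_2^*Dy_1. \tag{3}
$$

## 3. Boundary conditions

Let $H$ be a restriction of $\tilde H^*$ whose domain contains $C_c^\infty(\mathbb R^2\setminus\{0\})$, and put $L=\Phi(\mathcal D(H))$. Then $H^*\subset\tilde H^*$, and (3) gives $\mathcal D(H^*)=\Phi^{-1}(L^\omega)$, where $L^\omega$ is the $\omega$-orthogonal complement of $L$. Since $\Phi$ is onto, $H$ is self-adjoint exactly when $L=L^\omega$ and $\mathcal D(H)=\Phi^{-1}(L)$.

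The form $\omega$ is nondegenerate. So $L=L^\omega$ means that $L$ is a plane on which $\omega$ vanishes:

$$
L=\operatorname{Ran}\begin{pmatrix}X_1\\X_2\end{pmatrix},\qquad \operatorname{rank}\begin{pmatrix}X_1\\X_2\end{pmatrix}=2,\qquad X_1^*DX_2=X_2^*DX_1, \tag{4}
$$

with $2\times2$ matrices $X_1,X_2$. In the coordinates $x_\pm=D^{1/2}(x_1\pm ix_2)$ we have $\omega(x,x)=i(|x_-|^2-|x_+|^2)$, so these planes are the graphs of the matrices in $U(2)$. Finally, $L^\omega$ is given by the equation $A_1x_1+A_2x_2=0$, where $A_1=X_2^*D$ and $A_2=-X_1^*D$. We have proved the following.

**(A)** *The self-adjoint extensions of $\tilde H$ correspond bijectively to the planes (4), and hence to $U(2)$. They are the restrictions of $\tilde H^*$ defined by*

$$
A_1\Phi_1(\psi)+A_2\Phi_2(\psi)=0, \tag{5}
$$

*where $\operatorname{rank}(A_1,A_2)=2$ and $A_1D^{-1}A_2^*=A_2D^{-1}A_1^*$. Two pairs $(A_1,A_2)$ give the same operator exactly when they differ by a common invertible left factor.*

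The explicit formulae of [2] concern the generic condition $\Phi_1=\Lambda\Phi_2$, that is,

$$
X_1=\Lambda=\begin{pmatrix}u&\alpha\bar w\\(1-\alpha)w&v\end{pmatrix},\qquad X_2=1,\qquad u,v\in\mathbb R,\quad w\in\mathbb C. \tag{6}
$$

The pure A–B operator has $\Lambda=0$. We keep $L$ arbitrary and specialize to (6) only to recover those formulae.

## 4. Spectrum and eigenfunctions

A self-adjoint extension $H$ is the orthogonal sum of the *critical block*, formed by the sectors $m=-1,0$, and one *regular block* for each other $m$. We treat all blocks together. Each acts in $L^2(\mathbb R_+;\mathbb C^d)$ as

$$
\tau=-\partial_r^2+(D^2-\tfrac14)r^{-2}.
$$

Here $d=2$ in the critical block, while $d=1$ and $D=|m+\alpha|$ in a regular one.

For $\nu\ge0$ and $0\le\arg x<\pi$ put

$$
h_\nu^+(x)=(\pi x/2)^{1/2}e^{i\pi\nu/2}H^{(1)}_\nu(x),\qquad h_\nu^-(x)=(\pi x/2)^{1/2}e^{-i\pi\nu/2}H^{(2)}_\nu(x).
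$$

The functions $h_\nu^\pm(kr)$ solve the scalar equation $\tau f=k^2f$, and they are complex conjugates when $k>0$. We need the following standard facts [11, §§10.2, 10.4, 10.5, 10.17]:

$$
h_\nu^\pm(x)=e^{\pm i(x-\pi/4)}\bigl(1+O(1/x)\bigr)\quad(x\to\infty\text{ on a ray}),\qquad h_\nu^-(h_\nu^+)'-(h_\nu^-)'h_\nu^+=2i, \tag{7}
$$

$$
(2\pi x)^{1/2}J_\mu(x)=e^{i\pi\mu/2}h_\nu^-(x)+e^{-i\pi\mu/2}h_\nu^+(x)\qquad(\mu=\pm\nu), \tag{8}
$$

$$
J_\mu(x)=\frac{(x/2)^\mu}{\Gamma(1+\mu)}\bigl(1+O(x^2)\bigr)\qquad(x\to0,\ \ \mu\ne-1,-2,\dots). \tag{9}
$$

Functions of $D$ are diagonal matrices, and we abbreviate $h_D^\pm$ to $h^\pm$.

Let $k\ne0$ and $0\le\arg k<\pi$. Call a solution of $\tau f=k^2f$ *admissible* if it agrees near $r=0$ with an element of $\mathcal D(H)$. The admissible solutions are parametrized bijectively by $f=B(k,r)c$, $c\in\mathbb C^d$, where

$$
B(k,r)=(2\pi kr)^{1/2}\bigl(J_{-D}(kr)Y_1+J_D(kr)Y_2\bigr).
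$$

In the critical block we take

$$
Y_1=\Gamma(1-D)(k/2)^DX_1,\qquad Y_2=\Gamma(1+D)(k/2)^{-D}X_2,
$$

because (2) and (9) then give $\Phi(Bc)=(2\pi k)^{1/2}(X_1c,X_2c)$. In a regular block we take $Y_1=0$ and $Y_2=1$, because $r^{1/2}J_{-D}(kr)$ is not square integrable at $0$. By (8),

$$
B=h^-(kr)N_-(k)+h^+(kr)N_+(k),\qquad N_\pm=e^{\pm i\pi D/2}Y_1+e^{\mp i\pi D/2}Y_2. \tag{10}
$$

Wherever $N_-$ is invertible we define

$$
Z(k)=N_+N_-^{-1},\qquad \Psi(k,r)=BN_-^{-1}=h^-(kr)+h^+(kr)Z(k). \tag{11}
$$

First let $k>0$. For $f=Bc$, the Wronskian in (7) gives

$$
[f,f]=2ik\bigl(|N_+c|^2-|N_-c|^2\bigr).
$$

The left side tends to zero as $r\to0$, by Section 2 and (4). Hence $|N_+c|=|N_-c|$. If both vanish, then $Bc=0$, so $c=0$. Therefore

$$
N_-(k)\text{ is invertible and }Z(k)\text{ is unitary for every }k>0. \tag{12}
$$

Next let $\operatorname{Im}k>0$. Then $h^+(kr)$ decays exponentially and $h^-(kr)$ grows exponentially, so

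$$
\operatorname{Ker}(H-k^2)=\{h^+(kr)N_+(k)c:\ N_-(k)c=0\}. \tag{13}
$$

Since eigenvalues are real, $N_-$ can be singular only at points $k=ip$ with $p>0$. In a regular block it never is. In the critical block,

$$
N_-(ip)=\Gamma(1+D)(p/2)^{-D}\,C(p),\qquad C(p):=X_2+\frac{\Gamma(1-D)}{\Gamma(1+D)}\Bigl(\frac p2\Bigr)^{2D}X_1. \tag{14}
$$

We count the singular points by monotonicity, which is also the principle behind the abstract result in [6]. Consider the Hermitian matrix $T(p)=X_1^*DC(p)$, and let $K=\operatorname{Ker}X_1$. On $K$ we have $C(p)=X_2$. By (4), this maps $K$ injectively into $\operatorname{Ker}(X_1^*D)$, and hence onto it, since the dimensions agree. Consequently

$$
\operatorname{Ker}T(p)=K\dotplus\operatorname{Ker}C(p).
$$

The multiplicity of $-p^2$ is thus the nullity of $T(p)$ on $K^\perp$. On that space $T(p)$ is continuous and strictly increasing, starts from $X_1^*DX_2$ at $p=0$, and tends to $+\infty$. Each of its ordered eigenvalues therefore has exactly one positive zero if it starts below zero, and none otherwise.

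**(B)** *The negative eigenvalues of $H$ are the numbers $-p^2$ with $p>0$ and $\det C(p)=0$, and their eigenspaces are given by (13). Counted with multiplicity, there are as many of them as there are negative eigenvalues of $X_1^*DX_2$.*

In the case (6), the eigenvalue equation becomes

$$
\left(\Bigl(\frac p2\Bigr)^{2\alpha-2}+\frac{\Gamma(\alpha)}{\Gamma(2-\alpha)}u\right)\left(\Bigl(\frac p2\Bigr)^{-2\alpha}+\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}v\right)=|w|^2, \tag{15}
$$

and $X_1^*DX_2=D\Lambda$. So there are two eigenvalues if $u,v<0$ and $\det\Lambda>0$, none if $u,v\ge0$ and $\det\Lambda\ge0$, and one in all other cases.

We turn to the resolvent. With $r_<=\min(r,s)$ and $r_>=\max(r,s)$, put

$$
G_k(r,s)=\frac i{2k}\Bigl(h^-(kr_<)\,h^+(kr_>)+h^+(kr)\,Z(k)\,h^+(ks)\Bigr). \tag{16}
$$

Suppose that $\operatorname{Im}k>0$ and that $k^2$ is not an eigenvalue. Let $f$ be continuous with compact support in $(0,\infty)$, and set $g(r)=\int G_k(r,s)f(s)\,ds$.

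The kernel solves the homogeneous equation for $r\neq s$ and is continuous at $r=s$, where its $r$-derivative jumps by $-1$, by (7). Thus $(\tau-k^2)g=f$. To the left of the support of $f$, the function $g$ is $\Psi(k,r)$ times a constant vector, so it is admissible. To the right it is $h^+(kr)$ times a constant vector, so it decays exponentially. Hence $g\in\mathcal D(H)$ and $(H-k^2)g=f$.

Now consider

$$
\rho(k)=\iint f(r)^*G_k(r,s)f(s)\,dr\,ds .
$$

For $0<\arg k<\pi/2$ this equals $\langle f,(H-k^2)^{-1}f\rangle$. The integration is over a compact set. So, by (12) and (13), $\rho$ is continuous up to both boundary rays, except possibly at $0$ and at the at most two points $ip$ found in (B).

At every other point $ip$, the value $\rho=\langle(H+p^2)g,g\rangle$ is real. For $k>0$, the relations $(h^\pm)^*=h^\mp$ and $ZZ^*=1$ give

$$
\begin{aligned}
G_k(r,s)-G_k(s,r)^*&=\frac i{2k}\Bigl(h^-(kr)h^+(ks)+h^+(kr)h^-(ks)\\
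&\qquad\quad+h^+(kr)Zh^+(ks)+h^-(kr)Z^*h^-(ks)\Bigr)\\
&=\frac i{2k}\,\Psi(k,r)\Psi(k,s)^* .
\end{aligned} \tag{17}
$$

Therefore

$$
\frac1\pi\operatorname{Im}\rho(k)=\frac{|Vf(k)|^2}{2k},\qquad Vf(k):=(2\pi)^{-1/2}\int_0^\infty\Psi(k,r)^*f(r)\,dr .
$$

Let $E$ be the spectral measure of $H$. The Stieltjes inversion formula says that if $\langle f,(H-z)^{-1}f\rangle$ extends continuously from $\operatorname{Im}z>0$ to an open real interval, then on that interval $\langle f,E(\cdot)f\rangle$ has density $\pi^{-1}$ times the imaginary part of the extension.

Our functions $f$ are dense, so $E$ vanishes on $(-\infty,0)$ away from the eigenvalues. Also $E(\{0\})=0$, because no nonzero combination of $r^{1/2\pm\nu}$ belongs to $L^2(\mathbb R_+)$. For a Borel set $I\subset(0,\infty)$, with $E_I=E(\{k^2:k\in I\})$, we obtain

$$
\|E_If\|^2=\int_I|Vf(k)|^2\,dk. \tag{18}
$$

Thus $V$ extends to a contraction, and (18) holds for every $f\in L^2$. It shows that $VE_If$ vanishes off $I$ and that $V(1-E_I)f$ vanishes on $I$. In other words $VE_I=\mathbf 1_IV$. Passing to $F=V^*$, we arrive at the following.

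**(C)** *The operator $H$ has no singular continuous spectrum and no eigenvalue in $[0,\infty)$. Its negative spectrum consists of the eigenvalues in (B). In each block the map*

$$
F\phi(r)=(2\pi)^{-1/2}\int_0^\infty\Psi(k,r)\phi(k)\,dk,\qquad \phi\in C_c^\infty((0,\infty);\mathbb C^d),
$$

*extends to a contraction on $L^2$, and*

$$
FF^*=P_{\rm ac}(H),\qquad e^{-itH}F=Fe^{-itk^2}. \tag{19}
$$

The first identity expresses the completeness of the columns of $\Psi$. Their orthonormality, $F^*F=1$, is obtained in the next section.

## 5. Scattering

Let $H^0=-\Delta$. In a given block let $M$ be the diagonal matrix of the numbers $|m|$, so that $M=\operatorname{diag}(1,0)$ in the critical block. Written in polar coordinates, the Fourier–Plancherel theorem says that the operator $\mathcal F^0$ with kernel $(kr)^{1/2}J_M(kr)$ is unitary and that $e^{-itH^0}\mathcal F^0=\mathcal F^0e^{-itk^2}$. By (8), the operator $F^0=\mathcal F^0e^{-i\pi M/2}$ has the same form as $F$, with $\Psi$ replaced by

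$$
\Psi^0(k,r)=h_M^-(kr)+h_M^+(kr)Z^0,\qquad Z^0=e^{-i\pi M}.
$$

We compare both evolutions with one-dimensional wave packets. For $\phi\in C_c^\infty((0,\infty);\mathbb C^d)$ write $\phi_t=e^{-itk^2}\phi$ and

$$
F_\pm\phi(r)=(2\pi)^{-1/2}\int_0^\infty e^{\pm i(kr-\pi/4)}\phi(k)\,dk .
$$

We claim that, in $L^2(\mathbb R_+;\mathbb C^d)$,

$$
\lim_{t\to-\infty}\|F\phi_t-F_-\phi_t\|=0,\qquad \lim_{t\to+\infty}\|F\phi_t-F_+Z\phi_t\|=0. \tag{20}
$$

Indeed, for $k\in\operatorname{supp}\phi$ the kernel of $F-F_--F_+Z$ is uniformly $O(1/r)$ at infinity, by (7). Near zero it is uniformly $O(r^{1/2-\gamma})$ with $\gamma=\max(\alpha,1-\alpha)<1$, by (9) and $\Psi=BN_-^{-1}$. It is therefore a Hilbert–Schmidt kernel on $\operatorname{supp}\phi\times\mathbb R_+$. By the Riemann–Lebesgue lemma $\phi_t\to0$ weakly, so

$$
\|F\phi_t-F_-\phi_t-F_+Z\phi_t\|\to0\qquad(|t|\to\infty).
$$

It remains to discard $F_+Z\phi_t$ for $t<0$ and $F_-\phi_t$ for $t>0$. Each is an integral of the following kind, with a fixed $\chi\in C_c^\infty((0,\infty);\mathbb C^d)$, and one integration by parts gives

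$$
\left|\int e^{\pm i(kr+|t|k^2)}\chi(k)\,dk\right|\le\int\left|\partial_k\frac{\chi(k)}{r+2k|t|}\right|dk\le\frac{\text{const}}{r+|t|}.
$$

The $L^2(dr)$ norm of the right side is $O(|t|^{-1/2})$. This proves (20). The same proof applies with $F^0,Z^0$ in place of $F,Z$.

Subtracting the free and the interacting versions of (20), and using (19), we find

$$
\begin{aligned}
\|e^{-itH^0}F^0\phi-e^{-itH}F\phi\|&\to0&&(t\to-\infty),\\
\|e^{-itH^0}F^0\phi-e^{-itH}FZ^{-1}Z^0\phi\|&\to0&&(t\to+\infty).
\end{aligned}
$$

The vectors $F^0\phi$, taken over all blocks, span a dense subspace. Hence the unitary operators $e^{itH}e^{-itH^0}$ have strong limits $W_\pm$ on $L^2(\mathbb R^2)$ as $t\to\pm\infty$, and in each block

$$
W_-F^0=F,\qquad W_+F^0=FZ^{-1}Z^0. \tag{21}
$$

A strong limit of unitary operators is isometric, so the first identity gives $F^*F=1$. The ranges of $W_\pm$ are now given by (19), and $W_+^*W_-=F^0(Z^0)^{-1}Z(F^0)^*$. This establishes the last part of the theorem.

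**(D)** *The generalized eigenfunctions are orthonormal, $F^*F=1$, and $\sigma_{\rm ac}(H)=[0,\infty)$. The wave operators exist, are given by (21), and have range $\operatorname{Ran}P_{\rm ac}(H)$. In the representation $\mathcal F^0$, the scattering operator $S=W_+^*W_-$ acts in each block as multiplication by the unitary matrix*

$$
\Sigma(k)=e^{i\pi M/2}\,N_+(k)N_-(k)^{-1}\,e^{i\pi M/2}, \tag{22}
$$

*with $N_\pm$ as in (10). In a regular block $\Sigma=e^{i\pi(|m|-|m+\alpha|)}$.*

To recover the formulae of [2], assume (6) and put

$$
\Xi=Y_1Y_2^{-1}=\begin{pmatrix}\xi&\bar wk/2\\ wk/2&\eta\end{pmatrix},\qquad
\xi=\frac{u\,\Gamma(\alpha)}{\Gamma(2-\alpha)}\Bigl(\frac k2\Bigr)^{2-2\alpha},\qquad
\eta=\frac{v\,\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\Bigl(\frac k2\Bigr)^{2\alpha}.
$$

Let $N=\Xi+e^{i\pi D}$. Since $\sin\pi D=\sin\pi\alpha$, we have

$$
N_-=e^{-i\pi D/2}NY_2,\qquad N_+=e^{i\pi D/2}(N-2i\sin\pi\alpha)Y_2 .
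$$

It follows that

$$
(2\pi kr)^{-1/2}\,\Psi\, e^{-i\pi D/2}=\bigl(J_{-D}(kr)\,\Xi+J_D(kr)\bigr)N^{-1},
$$

whose columns are the radial parts of the eigenfunctions $g_1,g_2$ of [2]. With $\Omega=e^{i\pi(M+D)/2}=\operatorname{diag}(-e^{-i\pi\alpha/2},e^{i\pi\alpha/2})$, formula (22) becomes $\Sigma=\Omega\bigl(1-2i\sin(\pi\alpha)N^{-1}\bigr)\Omega$. Explicitly,

$$
\Sigma=\frac1{\det N}\begin{pmatrix}e^{-i\pi\alpha}\det\Xi+\xi-\eta-e^{i\pi\alpha}&-i\bar wk\sin\pi\alpha\\[2pt] -iwk\sin\pi\alpha&e^{i\pi\alpha}\det\Xi+\xi-\eta-e^{-i\pi\alpha}\end{pmatrix}, \tag{23}
$$

where

$$
\det\Xi=\Bigl(\frac{uv}{\alpha(1-\alpha)}-|w|^2\Bigr)\frac{k^2}4,\qquad \det N=\det\Xi+e^{i\pi\alpha}\xi-e^{-i\pi\alpha}\eta-1 .
$$

This is the scattering matrix found there.

Finally, label the entries of all the blocks by angular momenta. The angular kernel is defined in [2] as $(2\pi)^{-1}\sum_{m,n}\Sigma_{mn}e^{i(m\theta-n\theta_0)}$. The regular entries are $e^{-i\pi\alpha}$ for $m\geq1$ and $e^{i\pi\alpha}$ for $m\le-2$. Abel summation of two geometric series gives, with $\vartheta=\theta-\theta_0$,

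$$
\begin{aligned}
S(k;\theta,\theta_0)={}&\cos(\pi\alpha)\,\delta(\vartheta)+\frac{\sin\pi\alpha}{2\pi}\,\mathrm{p.v.}\frac{e^{-i\vartheta/2}}{\sin(\vartheta/2)}\\
&+\frac1{2\pi}\sum_{m,n=-1}^0\bigl(\Sigma_{mn}-e^{-(2m+1)i\pi\alpha}\delta_{mn}\bigr)e^{i(m\theta-n\theta_0)} .
\end{aligned}
$$

## 6. Conclusions

We have proved the theorem of [2] for every self-adjoint extension, including those outside the generic family (6). Three short steps replace the earlier machinery.

- The current identity (12) excludes singularities at positive energy and proves unitarity without any analysis of determinants.
- The factorization (17) gives the spectral type and the completeness of the eigenfunctions without perturbation theory or resolvent estimates.
- The limits (20) give the wave operators and the normalization without distributional Bessel integrals.

Two inputs of the earlier proofs come out as consequences. The spectral and scattering theory of the pure A–B operator is the case $X_1=0$. Subtracting that case from (16) leaves the kernel $\frac i{2k}h^+(kr)\bigl(Z-e^{-i\pi D}\bigr)h^+(ks)$, of rank at most two, which is Krein's formula.

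The theorem and the individual tools are known; the contribution here is the shorter proof. Reading an eigenfunction expansion from the jump of a Green function is the classical method of Weyl, Titchmarsh and Kodaira [12]. Deducing orthonormality from the wave operators is familiar from Ikebe's approach to potential scattering; see [13, §XI.6]. Scattering for matrix Schrödinger operators on the half-line with less singular potentials is treated in [14]. For a single inverse-square channel, a related completeness computation in terms of Jost solutions and the poles of the scattering matrix appears in [15].
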